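\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Ave}{Ave}

\title{Almost transitive renormings of rearrangement-invariant spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46B03, 46B04, 46E30}

\begin{document}

\begin{abstract}
We study which r.i.\ function spaces have an equivalent almost transitive, or merely convex-transitive, norm. We show that a Lorentz space $L_{p,q}$, where $1<p<\infty$ and $1\le q<\infty$, has such a norm only if $p=q$. A separable Orlicz space on $[0,1]$ whose Boyd indices are not both $2$ has such a norm only if it is some $L_p$.

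We also show that the spaces $L_p$ are the only reflexive r.i.\ spaces on $[0,1]$ or $[0,\infty)$ which have such a norm and are $r$-convex for some $r>2$ or $r$-concave for some $r<2$. The new norm is not assumed to respect the lattice structure.
\end{abstract}

\maketitle

\section{Introduction}

A norm is \emph{transitive} if its group of surjective linear isometries acts transitively on the unit sphere, and \emph{almost transitive} if the orbits of this action are dense. Mazur's rotation problem \cite{Ba} asks whether a separable Banach space with a transitive norm is a Hilbert space. The spaces $L_p[0,1]$, $1\le p<\infty$, are almost transitive, and Lusky \cite{Lu} showed that every separable Banach space is complemented in a separable almost transitive space. This makes it difficult to prove that a given space has no equivalent almost transitive norm. We refer to \cite{BR} and \cite{CFR} for accounts of the subject.

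The first restriction is that an almost transitive space with the Radon--Nikodym property is superreflexive \cite{Ca1}. Deville, Godefroy and Zizler (\cite{DGZ}, p.~176) asked whether every superreflexive space has an almost transitive renorming. Ferenczi and Rosendal \cite{FR} found a hereditarily indecomposable counterexample. Dilworth and Randrianantoanina \cite{DR} then showed that $\ell_p$ is a counterexample when $1<p<\infty$ and $p\ne2$, and that so is every reflexive Orlicz sequence space not containing $\ell_2$. Recently Wu \cite{Wu} has excluded the asymptotically Hilbertian spaces which are not isomorphic to a Hilbert space, and the spaces whose operators commute modulo the strictly singular ones. These classes do not include the superreflexive rearrangement-invariant (r.i.) function spaces, which contain $\ell_2$, are isomorphic to their squares, and are asymptotically Hilbertian only in the case of $L_2$. For function spaces the earlier results known to us concern the given norm. Thus Greim, Jamison and Kami\'nska \cite{GJK} proved that, among the Musielak--Orlicz spaces which they considered, only $L_p$ is almost transitive.

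In this paper we take up the corresponding isomorphic problem: can an r.i.\ space other than $L_p$ be renormed so as to be almost transitive? The description of the isometries of r.i.\ spaces is of no help here, since the isometries of an equivalent norm need have nothing to do with the lattice structure.

We settle the problem for the Lorentz spaces in Theorem 6.3: if $1<p<\infty$ and $1\le q<\infty$ then $L_{p,q}$, on $[0,1]$ or $[0,\infty)$, has an almost transitive renorming only if $p=q$. In Theorem 6.4 we show that a separable Orlicz space on $[0,1]$ with such a renorming is an $L_p$-space, provided that its Boyd indices are not both equal to $2$. For general reflexive r.i.\ spaces we reach the same conclusion when the space is $r$-convex for some $r>2$ or $r$-concave for some $r<2$ (Corollary 6.2). On $[0,1]$ it is enough that the space or its dual should satisfy an upper $r$-estimate, $r>2$, along sequences which tend to zero in measure (Theorem 6.1). All these results hold for convex-transitive norms. We do not decide the case of Orlicz spaces with both indices equal to $2$, nor that of arbitrary r.i.\ spaces, and we say nothing about transitive renormings of $L_p$ itself.

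We now describe the proofs. In Section 3 we find a point of the new unit sphere at which the sphere is very flat in all directions which are small in measure. Any operator into a Hilbert space can be composed with an isometry so that it almost attains its norm at this point, and it then almost vanishes in those directions. The idea of transporting a point of contact with another norm by isometries goes back to Finet \cite{Fi}; see also \cite{DGZ} and \cite{Ca2}.

To use this information we must recover some lattice structure from an arbitrary automorphism. We do this by passing to square functions and showing that a bounded number of terms account for much of the square function at each point. This technique comes from the memoirs of Johnson, Maurey, Schechtman and Tzafriri \cite{JMST} and Kalton \cite{Ka}, and from the work of Hern\'andez and Kalton \cite{HK} on cone-embeddings. In Section 4 it shows that the norms of the space and of its dual are both supermultiplicative, which forces the space to be $L_p$. An Orlicz space with indices on both sides of $2$ needs a different argument, because the flatness is available only for sets of certain sizes. In Section 5 we show that, when the Boyd indices differ, an automorphism cannot substantially change the size of the support of a high Rademacher function. The results are assembled in Section 6.

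\section{Definitions and notation}

All spaces are real. Our reference for Banach lattices and r.i.\ spaces is \cite{LT2}. We write $\lambda$ for Lebesgue measure, $I$ for $[0,1]$ or $[0,\infty)$, and $p'$ for the exponent conjugate to $p$. An equation such as $X=L_p$ means that the spaces coincide and have equivalent norms.

Let $N$ be a norm on $X$ and $G$ its group of surjective linear isometries. We say that $N$ is \emph{convex-transitive} if the closed convex hull of $Gy$ is the unit ball whenever $N(y)=1$. Almost transitive norms are convex-transitive. If $N$ is convex-transitive and $T$ is an operator on $X$, whose norm with respect to $N$ we denote by $N(T)$, then
\begin{equation}\label{ct}
\sup_{g\in G}\|Tgy\|=N(T)\qquad\text{whenever } N(y)=1.
\end{equation}
By the Hahn--Banach theorem, $N$ is convex-transitive if and only if $\sup_g\langle gx,x'\rangle=N(x)N^*(x')$ for all $x\in X$ and $x'\in X^*$. Hence a reflexive space has a convex-transitive renorming if and only if its dual has one. We will use the following known result (\cite{Ca1}; \cite{BR}, Theorem 6.8 and Corollary 6.9).

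\begin{theorem}\label{rnp}
A convex-transitive Banach space with the Radon--Nikodym property is superreflexive and almost transitive.
\end{theorem}

Let $X$ be a separable r.i.\ space on $I$. We identify $X^*$ with an r.i.\ space, and denote by $X[0,1]$ the band of functions supported in $[0,1]$. The fundamental function of $X$ is $\varphi(a)=\|\chi_{[0,a]}\|_X$, with $\varphi(1)=1$, and that of $X^*$ is $\varphi_*(a)=a/\varphi(a)$. The dilations $D_sf(t)=f(t/s)$, truncated in the usual way if $I=[0,1]$, satisfy $\|D_s\|\le\max(1,s)$ and $\|D_s\|_{X^*}=s\|D_{1/s}\|_X$. The Boyd indices are given by
\[
\frac1{p_X}=\lim_{s\to\infty}\frac{\log\|D_s\|}{\log s},\qquad
\frac1{q_X}=\lim_{s\to0}\frac{\log\|D_s\|}{\log s}.
\]
Thus $p_{X^*}=q_X'$ and $q_{X^*}=p_X'$. If $X$ is superreflexive then $1<p_X\le q_X<\infty$, and if $X$ is $r$-convex then $p_X\ge r$.

An \emph{$m$-step function} is a function on $[0,1]$ which is constant on each interval $[(j-1)/m,j/m)$. If $x$ is defined on $I$ and $f$ on $[0,1]$, we put $(x\otimes f)(s,t)=x(s)f(t)$, and regard this as a function on $I$ by means of a fixed measure-preserving identification of $I\times[0,1]$ with $I$.

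Two inequalities will be used repeatedly. The first is Khintchine's inequality, in the pointwise form
\begin{equation}\label{kh}
\Big(\sum|f_i|^2\Big)^{1/2}\le2\Ave_{\epsilon_i=\pm1}\Big|\sum\epsilon_if_i\Big|.
\end{equation}
The second is Krivine's theorem (\cite{LT2}, Theorem 1.f.14): if $U$ is an operator between Banach lattices and $K_G$ is Grothendieck's constant, then
\begin{equation}\label{kr}
\Big\|\Big(\sum|Uf_i|^2\Big)^{1/2}\Big\|\le K_G\|U\|\,\Big\|\Big(\sum|f_i|^2\Big)^{1/2}\Big\|.
\end{equation}

For $\delta>0$ we put
\[
B_\delta=\{h\in X:\ \|h\|\le1,\ \lambda(|h|>\delta)\le\delta\}.
\]
This set is solid. If $X$ is reflexive then there is a number $R=R(\delta)\ge1$ such that every $f$ in the unit ball of $X$ or of $X^*$ satisfies
\begin{equation}\label{R}
\lambda(|f|>R)\le\delta/2\qquad\text{and}\qquad\lambda(|f|\ge\delta)\le R.
\end{equation}
Indeed $s\,\varphi(\lambda(|f|\ge s))\le\|f\|_X$, and similarly in $X^*$, while on $[0,\infty)$ reflexivity implies that $\varphi$ and $\varphi_*$ are unbounded.

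Let $1<r<\infty$. We say that $X$ has an \emph{asymptotic upper $r$-estimate} if there are a homogeneous functional $\rho$, equivalent to the norm, and a constant $C$ such that
\begin{equation}\label{as}
\limsup_{j\to\infty}\rho(f+h_j)^r\le\rho(f)^r+C\limsup_{j\to\infty}\|h_j\|^r
\end{equation}
whenever $f\in X$ and $(h_j)$ is a bounded sequence tending to zero in measure. The last condition means that $\lambda(|h_j|>\delta)\to0$ for each $\delta>0$.

\begin{proposition}\label{ex}
A separable r.i.\ space $X$ has an asymptotic upper $r$-estimate in each of the following cases:

(a) $X$ is $r$-convex;

(b) $X=L_{p,r}$, where $1<p<\infty$.
\end{proposition}

\begin{proof}
(a) Let $\rho$ be an equivalent lattice norm with $r$-convexity constant one. We have $|f+h_j|\le|f|\vee|h_j|+|f|\wedge|h_j|$. The last term tends to zero in norm by order-continuity, and $\rho(|f|\vee|h_j|)^r\le\rho(f)^r+\rho(h_j)^r$.

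(b) Write $d_f(s)=\lambda(|f|>s)$ and take
\begin{equation}\label{lor}
\rho(f)^r=r\int_0^\infty s^{r-1}d_f(s)^{r/p}\,ds.
\end{equation}
Fix $0<\eta<1$. For $\eta\le s\le1/\eta$ we use the estimate $d_{f+h_j}(s)\le d_f((1-\eta)s)+d_{h_j}(\eta^2)$. It shows that this range contributes at most $(1-\eta)^{-r}\rho(f)^r$ to $\limsup\rho(f+h_j)^r$. For the other $s$ we use $d_{f+h_j}(s)\le d_f(s/2)+d_{h_j}(s/2)$. Their contribution is at most $2^{r+r/p}\rho(h_j)^r$ plus a quantity which is independent of $j$ and tends to zero with $\eta$. Now let $\eta\to0$.
\end{proof}

\section{Remarks on convex-transitive norms}

Throughout Sections 3 and 4, $X$ is a reflexive r.i.\ space on $I$ and $N$ is a convex-transitive norm on $X$ with
\[
\|x\|\le N(x)\le M\|x\|.
\]
We denote its isometry group by $G$, so that $\|g\|\le M$ for $g\in G$. Notice that $N(T)\le\|T\|$ for every operator $T$ on $X$.

\begin{lemma}\label{flat}
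Suppose $N(y)=1$, $0<\gamma\le1$, and $H\subset X$ is a set such that $N(y\pm h)\le1+\gamma$ for $h\in H$. Let $1<\sigma\le2$ and let $T$ be an operator from $X$ into an $L_\sigma$-space. Then there exists $g\in G$ such that
\[
\|Tgh\|\le2\Big(\frac\gamma{\sigma-1}\Big)^{1/2}\|T\|\qquad(h\in H).
\]
\end{lemma}

\begin{proof}
We may suppose $N(T)=1$. By \eqref{ct} there exists $g$ with $\|Tgy\|^2\ge1-\gamma$. In $L_\sigma$ we have $\|u\|^2+(\sigma-1)\|v\|^2\le\frac12(\|u+v\|^2+\|u-v\|^2)$ (see \cite{BCL}). Hence $(\sigma-1)\|Tgh\|^2\le(1+\gamma)^2-(1-\gamma)\le4\gamma$.
\end{proof}

\begin{lemma}\label{base}
Suppose $X$ has an asymptotic upper $r$-estimate. Then there is a constant $C_0$ such that for every $t>0$ there exist $\delta>0$ and $y$, with $N(y)=1$, satisfying
\[
N(y+th)\le1+C_0t^r\qquad(h\in B_\delta).
\]
\end{lemma}

\begin{proof}
Multiplying $\rho$ by a constant, we may suppose that \eqref{as} holds and that $\sup_{x\ne0}N(x)/\rho(x)=1$. Choose $y$ with $N(y)=1$ and $\rho(y)^r<1+t^r$. A sequence $h_j\in B_{1/j}$ tends to zero in measure. Therefore, for some $\delta>0$ and all $h\in B_\delta$,
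\[
N(y+th)^r\le\rho(y+th)^r\le1+(C+2)t^r.
\]
We can take $C_0=C+2$.
\end{proof}

\begin{proposition}\label{small}
Suppose $X$ has an asymptotic upper $r$-estimate with $r>2$. Then for every $\varepsilon>0$ there exists $\delta>0$ such that, for every operator $T$ from $X$ into a Hilbert space, some $g\in G$ satisfies
\[
\|Tgh\|\le\varepsilon\|T\|\qquad(h\in B_\delta).
\]
\end{proposition}

\begin{proof}
For small $t$, Lemmas \ref{flat} and \ref{base}, with $H=tB_\delta$, give the bound $2C_0^{1/2}t^{r/2-1}\|T\|$.
\end{proof}

When $r\le2$ we can still obtain some information by using operators into $\ell_p^n$. This will be needed for the spaces $L_{p,2}$.

\begin{proposition}\label{nolp}
Suppose $X$ has an asymptotic upper $r$-estimate and $1<p<\min(r,2)$. Then $X$ does not contain uniformly complemented copies of the spaces $\ell_p^n$.
\end{proposition}

\begin{proof}
Otherwise there is a constant $K$ such that for each $n$ we have $S:\ell_p^n\to X$ and $T:X\to\ell_p^n$ with $TS=\mathrm{Id}$, $N(T)=1$ and $\|S\|\le K$. Let $L=MK$ and fix $0<\varepsilon<1/(8L)$. Since $p<r$, we can choose $t>0$ with
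\[
(1+C_0t^r)^p-1+2t^r\le\varepsilon^pt^p.
\]
Let $y$ and $\delta$ be given by Lemma \ref{base}, and let $R=R(\delta)$. Choose $m$ with $R^3m^{1-2/p}\le\delta^3$, and then $n\ge m$ with $m/n\le t^r$.

Pick $g\in G$ so that $\xi=Tgy$ satisfies $1-t^r\le\|\xi\|_p^p\le1$. There is a set $J$ of $m$ coordinates with $\|\xi\chi_J\|_p^p\le t^r$. Suppose $h\in B_\delta$ and $\zeta=Tgh$. Since $\Ave|a\pm b|^p\ge\max(|a|,|b|)^p$, we have
\[
1-2t^r+t^p\|\zeta\chi_J\|_p^p\le\Ave\|\xi\pm t\zeta\|_p^p\le(1+C_0t^r)^p.
\]
Thus $\|(Tgh)\chi_J\|_p\le\varepsilon$ for every $h\in B_\delta$.

For $i\in J$ let $u_i=g^{-1}Se_i$ and $u_i'=g^*T^*e_i$, so that $\|u_i\|\le L$ and $\langle u_i,u_i'\rangle=1$. Let $\bar u_i$ be the restriction of $u_i$ to the set where $L\delta\le|u_i|\le LR$. By \eqref{R}, $L^{-1}(u_i-\bar u_i)\in B_\delta$ and $\|\bar u_i\|_2^2\le L^2R^3$. In particular $\langle\bar u_i,u_i'\rangle\ge1-L\varepsilon\ge\frac12$.

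Put $v=(\sum_J|\bar u_i|^2)^{1/2}$ and $h=v/(2Lm^{1/p})$. Applying \eqref{kh} to the $u_i$ we get $\|h\|\le1$. Also $\|h\|_2^2\le R^3m^{1-2/p}\le\delta^3$, and so $h\in B_\delta$. As $B_\delta$ is solid, $\int h\,|\sum_J\epsilon_iu_i'|\le\varepsilon m^{1/p'}$ for all choices of signs. Using \eqref{kh} again,
\[
\frac m2\le\int v\Big(\sum_J|u_i'|^2\Big)^{1/2}d\lambda\le4L\varepsilon m,
\]
which is a contradiction.
\end{proof}

\section{Isometries and disjoint sequences}

In this section we assume in addition that $X$ has an asymptotic upper $r$-estimate for some $r>2$. We first show that an isometry can be chosen to carry a substantial part of a given disjoint system onto functions of moderate height.

\begin{proposition}\label{sys}
Suppose $K\ge1$ and $\frac12<\theta<1$. Then there exist $k\in\mathbb N$ and a constant $C$ with the following property. Let $n=km$, and let $(x_i)_{i=1}^n$ and $(x_i')_{i=1}^n$ be disjoint sequences in $X$ and $X^*$ respectively such that
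\[
\langle x_i,x_i'\rangle=\frac1n,\qquad\Big\|\sum_{i=1}^nx_i\Big\|_X\le K,\qquad
\Big\|\sum_{i\in J}x_i'\Big\|_{X^*}\le K\Big(\frac{|J|}n\Big)^\theta
\]
for all $i$ and all $J\subset\{1,\dots,n\}$. Then there exist $i_1<\dots<i_m$ such that every $m$-step function $f$, with successive values $a_1,\dots,a_m$, satisfies
\[
\|f\|_X\le C\Big\|\sum_{j=1}^ma_jx_{i_j}\Big\|_X,\qquad
\|f\|_{X^*}\le C\Big\|\sum_{j=1}^ma_jx'_{i_j}\Big\|_{X^*}.
\]
\end{proposition}

\begin{proof}
We begin with arbitrary $n$. The constants below depend only on $X$, $N$, $K$ and $\theta$. Fix $1/\theta<s<\sigma<2$. If $\frac1n\sum|b_i|^s=1$ then, by disjointness,
\[
\Big\|\sum b_ix_i'\Big\|\le\int_0^\infty\Big\|\sum_{|b_i|>t}x_i'\Big\|\,dt\le K\int_0^\infty\min(1,t^{-s\theta})\,dt=K_1.
\]
Thus, for all scalars $b_i$,
\begin{equation}\label{ls}
\Big\|\sum b_ix_i'\Big\|_{X^*}\le K_1\Big(\frac1n\sum|b_i|^s\Big)^{1/s}.
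\end{equation}
In particular the operator $T:X\to\ell_2^n$ given by $Tx=(n^{1/2}\langle x,x_i'\rangle)_{i=1}^n$ has norm at most $K_1$.

For $g\in G$ put $u_i=g^{-1}x_i$, $u_i'=g^*x_i'$ and
\[
v=\Big(\sum|u_i|^2\Big)^{1/2},\qquad w=\Big(\sum|u_i'|^2\Big)^{1/2},\qquad z=\Big(\sum|u_i'|^\sigma\Big)^{1/\sigma}.
\]
Then $w\le z$ and $\sum\int u_iu_i'=1$. By \eqref{kr}, $\|v\|\le K_GMK$. Let $\zeta_i$ be independent, identically distributed, symmetric $\sigma$-stable random variables with $\mathbb E|\zeta_i|=1$. Then $z=\mathbb E|\sum\zeta_iu_i'|$, and \eqref{ls} gives $\|z\|\le MK_1(\mathbb E|\zeta_1|^s)^{1/s}$. Hence $\|v\|_X\le L$ and $\|z\|_{X^*}\le L$, where $L\ge1$ does not depend on $g$.

Apply Proposition \ref{small} with $\varepsilon=1/(4K_1L)$ to obtain $\delta$, and choose $g$ for the operator $T$. For $h\in B_\delta$ and any signs,
\[
\Big|\Big\langle h,\sum\epsilon_iu_i'\Big\rangle\Big|\le\|Tgh\|\le\frac1{4L}.
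\]
Since $B_\delta$ is solid, \eqref{kh} shows that $\int|h|w\le1/(2L)$ for $h\in B_\delta$.

Let $R_1=LR(\delta)$ and let $F$ be the set where $L\delta\le v\le R_1$ and $z\le R_1$. By \eqref{R} we have $\lambda(F)\le R_1$ and $L^{-1}v\chi_{I\setminus F}\in B_\delta$. It follows that $\int_{I\setminus F}vw\le\frac12$, and so
\begin{equation}\label{half}
\int_F\sum|u_iu_i'|\,d\lambda\ge\frac12.
\end{equation}

Consider the integrand at a point of $F$. It is at most $R_1^2$. For $\alpha,\beta>0$, the terms with $|u_i'|<\alpha$ contribute at most $R_1(\alpha^{2-\sigma}R_1^\sigma)^{1/2}$, and those with $|u_i'|\ge\alpha$ and $|u_i|<\beta$ contribute at most $\beta\alpha^{1-\sigma}R_1^\sigma$. Choose first $\alpha$ and then $\beta\le\alpha$ so that each of these numbers is at most $1/(8R_1)$. By \eqref{half}, the set of points of $F$ at which $\min(|u_i|,|u_i'|)\ge\beta$ for some $i$ has measure at least $2\gamma$, where $\gamma=1/(8R_1^2)$. Partition this set into sets $E_1,\dots,E_n$ so that
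\[
|u_i|\ge\beta\chi_{E_i},\qquad|u_i'|\ge\beta\chi_{E_i}.
\]
Let $J=\{i:\lambda(E_i)\ge\gamma/n\}$. Then $\sum_J\lambda(E_i)\ge\gamma$, and by \eqref{kr}
\[
\beta^2\gamma\le\int v\Big(\sum_J|u_i'|^2\Big)^{1/2}d\lambda\le LK_GMK\Big(\frac{|J|}n\Big)^\theta.
\]
Hence $|J|\ge n/k$ for an integer $k$ which does not depend on $n$ or on the sequences.

Now suppose $n=km$ and choose $i_1<\dots<i_m$ in $J$. Since $\lambda(E_{i_j})\ge\gamma/(km)$, a dilation and \eqref{kr} give
\[
\|f\|_X\le\frac k\gamma\Big\|\sum a_j\chi_{E_{i_j}}\Big\|_X
\le\frac k{\beta\gamma}\Big\|\Big(\sum|a_ju_{i_j}|^2\Big)^{1/2}\Big\|_X
\le\frac{kK_GM}{\beta\gamma}\Big\|\sum a_jx_{i_j}\Big\|_X.
\]
The estimate in $X^*$ is obtained in the same way.
\end{proof}

We apply this proposition twice. The first application turns the asymptotic estimate into an estimate for dilations.

\begin{lemma}\label{boyd}
The lower Boyd index of $X[0,1]$ is at least $r$.
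\end{lemma}

\begin{proof}
Let $(A_i)$ be disjoint subsets of $[0,1]$ of positive measure. Put $e_i=\chi_{A_i}/\varphi(\lambda A_i)$ and $e_i'=\chi_{A_i}/\varphi_*(\lambda A_i)$. For every finite $J$ the averaging projection $x\mapsto\sum_J\langle x,e_i'\rangle e_i$ has norm one. By the theorem of Brunel and Sucheston \cite{BS} we may suppose, after passing to a subsequence, that
\[
\|a\|_Z=\lim_{\substack{i_1<i_2<\cdots\\ i_1\to\infty}}\Big\|\sum_ja_je_{i_j}\Big\|_X
\]
exists for every finitely supported sequence $a$. This norm is $1$-unconditional and invariant under spreading. If $a^1,\dots,a^l$ have successive supports, we can apply \eqref{as} $l$ times, each time moving the next block far out, to get
\begin{equation}\label{block}
\|a^1+\dots+a^l\|_Z\le C_1\Big(\sum_{j=1}^l\|a^j\|_Z^r\Big)^{1/r},
\end{equation}
where $C_1\ge1$ depends only on $X$.

Let $\psi(j)$ be the $Z$-norm of a sequence of $j$ ones. If $a$ is supported in $\{1,\dots,j\}$, the sum of the translates of $|a|$ by $0,\dots,2j-1$ has at least $j$ coordinates equal to $\sum|a_i|$. Hence $\psi(j)\sum|a_i|\le2j\|a\|_Z$. By \eqref{block} we also have $\psi(n)\le2C_1(n/j)^{1/r}\psi(j)$ for $j\le n$.

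Let $k$ and $C$ be given by Proposition \ref{sys} for $K=8C_1$ and $\theta=1/r'$. Fix $m$ and put $n=km$. Discarding finitely many terms, we may suppose that $\frac12\|a\|_Z\le\|\sum_1^na_ie_i\|\le2\|a\|_Z$ for $a\in\mathbb R^n$. Put $x_i=e_i/\psi(n)$ and $x_i'=\psi(n)e_i'/n$. Then $\|\sum_1^nx_i\|\le2$, and if $|J|=j$,
\[
\Big\|\sum_Jx_i'\Big\|\le\frac{\psi(n)}n\cdot\frac{4j}{\psi(j)}\le8C_1\Big(\frac jn\Big)^{1/r'}.
\]
So the proposition applies. Let $f$ be an $m$-step function with values $a=(a_j)$. Using the averaging projection we can find $(b_j)$ with $\|\sum b_jx'_{i_j}\|\le1$ and $\frac1n\sum a_jb_j=\|\sum a_jx_{i_j}\|$. The $m$-step function with values $b_j$ has norm at most $C$ in $X^*$, and hence $\|\sum a_jx_{i_j}\|\le C\|f\|_X$. We conclude that
\[
\frac{\|a\|_Z}{2C\psi(n)}\le\|f\|_X\le\frac{2C\|a\|_Z}{\psi(n)}.
\]

If $l$ divides $m$ and $f$ is supported in $[0,1/l]$, then $D_lf$ has the same distribution as the sum of $l$ successive translates of $f$. Thus \eqref{block} gives $\|D_lf\|\le4C^2C_1l^{1/r}\|f\|$. By density $\|D_l\|_{X[0,1]}\le4C^2C_1l^{1/r}$ for every $l$.
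\end{proof}

The second application gives supermultiplicativity. The argument with tensor powers which then identifies the space is a familiar one; compare \cite{AN}.

\begin{proposition}\label{lp}
Let $Y$ be either $X$ or $X[0,1]$. If $p_Y>2$ then $Y=L_p$ for some $2<p<\infty$.
\end{proposition}

\begin{proof}
There exist $K$ and $\frac12<\theta<1$ with $\|D_a\|_{Y^*}=a\|D_{1/a}\|_Y\le Ka^\theta$ for $0<a\le1$. Suppose $x\in Y$ and $x'\in Y^*$ satisfy $\|x\|=\|x'\|=\langle x,x'\rangle=1$. Proposition \ref{sys} applies to
\[
x_i=x\otimes\chi_{[(i-1)/n,\,i/n)},\qquad x_i'=x'\otimes\chi_{[(i-1)/n,\,i/n)}.
\]
The function $\sum a_jx_{i_j}$ has the distribution of $x\otimes D_{1/k}f$, and so has norm at most $\|x\otimes f\|$; the same holds in the dual. By reflexivity every unit vector of $Y$ or $Y^*$ occurs in such a pair. Thus
\begin{equation}\label{mult}
\|x\|_X\|f\|_X\le C\|x\otimes f\|_X,\qquad\|x'\|_{X^*}\|f\|_{X^*}\le C\|x'\otimes f\|_{X^*}
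\end{equation}
for all $x\in Y$, all $x'\in Y^*$, all $m$ and all $m$-step functions $f$.

Taking indicator functions and recalling that $\varphi_*(a)=a/\varphi(a)$, we see that $j\mapsto\log\varphi(2^{-j})$ is additive on $\mathbb N$ up to an error of $\log C$. It is therefore within $\log C$ of a linear function. So $\varphi(a)$ is equivalent to $a^{1/p}$ on $(0,1]$ for some $1\le p\le\infty$.

If $f$ is an $m$-step function, its $j$th tensor power $f^{\otimes j}$ takes at most $(j+1)^m$ values. Estimating each level set separately, we get
\[
\|f\|_X^j\le C^{j-1}\|f^{\otimes j}\|_X\le C^{j-1}C'(j+1)^m\|f\|_p^j,
\]
with $C'$ independent of $j$. Hence $\|f\|_X\le C\|f\|_p$. In the same way $\|f\|_{X^*}\le C\|f\|_{p'}$, so that the norms of $X$ and $L_p$ are equivalent on step functions. By reflexivity $1<p<\infty$, and $X[0,1]=L_p[0,1]$.

It remains to consider the case when $Y=X$ and $I=[0,\infty)$. Put $x=x'=\chi_{[0,l]}$ in \eqref{mult}, where $l\in\mathbb N$. With $f=\chi_{[0,1/l]}$ we find that $\varphi(l)\le C''l^{1/p}$ and $\varphi_*(l)\le C''l^{1/p'}$. As the product of these two numbers is $l$, there are corresponding lower bounds. For a general step function $f$, \eqref{mult} now gives $\|D_lf\|_X\ge c\|D_lf\|_p$ and $\|D_lf\|_{X^*}\ge c\|D_lf\|_{p'}$, with $c>0$ independent of $l$ and $f$. By density $X\subset L_p$ and $X^*\subset L_{p'}$, so that $X=L_p$. In either case $p=p_Y>2$.
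\end{proof}

\section{Automorphisms of r.i.\ spaces}

In this section $X$ is a superreflexive r.i.\ space on $[0,1]$, and no transitivity is assumed. A \emph{dyadic set} is a finite union of dyadic intervals. If $A$ is a dyadic set and $n$ is large, $\mathcal A_n(A)$ denotes its partition into dyadic intervals of length $2^{-n}$. For a dyadic interval $E$ let $h_E$ be the Haar function with $|h_E|=\chi_E$. In both $X$ and $X^*$ the Haar system $(h_E)$ is unconditional, and the norm of a Haar series is equivalent to that of its square function (\cite{LT2}, Theorems 2.c.6 and 1.d.6).

Let $g$ be an automorphism of $X$ with $\|g\|,\|g^{-1}\|\le M$, and let $K=K_GM$. Put $u_E=g^{-1}h_E$ and $u_E'=g^*h_E$, so that $\int u_Eu_E'=\lambda(E)$. We define
\[
v_n(A)=\Big(\sum_{E\in\mathcal A_n(A)}|u_E|^2\Big)^{1/2},\qquad
w_n(A)=\Big(\sum_{E\in\mathcal A_n(A)}|u_E'|^2\Big)^{1/2}.
\]
By \eqref{kr},
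\begin{equation}\label{vw}
\|v_n(A)\|_X\le K\varphi(\lambda A),\qquad\|w_n(A)\|_{X^*}\le K\varphi_*(\lambda A).
\end{equation}
For $R\in\mathbb N$ let $\Omega_{n,R}$ be the set where $v_n([0,1])+w_n([0,1])>R$. Then $\lambda(\Omega_{n,R})\le2K/R$.

The first lemma is a version for automorphisms of Lemmas 6.5 and 6.6 of \cite{HK}. The alternative concerning the Haar system appears already in \cite{JMST} and \cite{Ka}.

\begin{lemma}\label{esc}
Suppose that no disjoint sequence in $X$ is equivalent to the Haar system. Then for every dyadic set $A$ there exists $R$ such that, for infinitely many $n$,
\[
\int_{[0,1]\setminus\Omega_{n,R}}\ \sum_{E\in\mathcal A_n(A)}u_Eu_E'\,d\lambda\ge\frac12\lambda(A).
\]
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a free ultrafilter on $\mathbb N$ and put
\[
e_{n,R}(A)=\int_{\Omega_{n,R}}\ \sum_{E\in\mathcal A_n(A)}u_Eu_E'\,d\lambda,\qquad
e(A)=\lim_{R,\mathcal U}\lim_{n,\mathcal U}e_{n,R}(A).
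\]
It suffices to prove that $e=0$. The function $e$ is additive, and $|e(A)|\le K^2\lambda(A)$ by \eqref{vw}. So $e(A)=\int_A\omega$ for some $\omega\in L_\infty$. Suppose that $|e(A_1)|>c\lambda(A_1)$ for some dyadic interval $A_1$ and some $c>0$.

We construct dyadic sets $A_j$ with $|e(A_j)|>c\lambda(A_j)$ by induction. Given $A_j$, we can choose $R$ arbitrarily large, and then $n$ arbitrarily large, so that $|e_{n,R}(A_j)|>c\lambda(A_j)$. Let $F_j=\Omega_{n,R}$. The number $e_{n,R}(A_j)$ is the average of $\int_{F_j}(g^{-1}k)(g^*k)$ over the functions $k=\sum_{E\in\mathcal A_n(A_j)}\pm h_E$. Hence one of these functions, say $k_j$, satisfies
\begin{equation}\label{pair}
\int_{F_j}|g^{-1}k_j|\,|g^*k_j|\,d\lambda>c\lambda(A_j).
\end{equation}
Let $A_{2j}=\{k_j=1\}$ and $A_{2j+1}=\{k_j=-1\}$. The values of $e$ on these sets are $\frac12(e(A_j)\pm\int\omega k_j)$. Now $|\int\omega k_j|$ is at most the $L_1$-distance from $\omega$ to the $2^n$-step functions. So the induction continues provided $n$ was taken large enough.

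We can make $\lambda(F_j)$ decrease as fast as we please. We may therefore replace $F_j$ by $F_j\setminus\bigcup_{i>j}F_i$ and keep \eqref{pair}. The sequences $y_j=|g^{-1}k_j|\chi_{F_j}$ and $y_j'=|g^*k_j|\chi_{F_j}$ are then disjoint. Let $(h_j)$ be the Haar system in its natural order. The sequence $(k_j)$ has the same joint distribution as $(D_{\lambda(A_1)}h_j)$. Thus \eqref{kr} gives a constant $C$ with
\[
\Big\|\sum a_jy_j\Big\|_X\le C\Big\|\sum a_jh_j\Big\|_X,\qquad
\Big\|\sum b_jy_j'\Big\|_{X^*}\le C\Big\|\sum b_jh_j\Big\|_{X^*}.
\]
Given a finite sequence $(a_j)$, choose a finite sequence $(b_j)$ with $\|\sum b_jh_j\|_{X^*}\le2$ and $\sum a_jb_j\|h_j\|_2^2=\|\sum a_jh_j\|_X$. Since $\lambda(A_j)=\lambda(A_1)\|h_j\|_2^2$, \eqref{pair} gives
\[
c\lambda(A_1)\Big\|\sum a_jh_j\Big\|_X\le\Big\langle\sum|a_j|y_j,\sum|b_j|y_j'\Big\rangle\le2C\Big\|\sum a_jy_j\Big\|_X.
\]
So $(y_j)$ is equivalent to the Haar system, contrary to hypothesis.
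\end{proof}

The next proof equidistributes the Haar coefficients, much as is done for lattice homomorphisms in Proposition 3.3 of \cite{HK}.

\begin{lemma}\label{tail}
Let $U$ be an operator on $X$ with $\|U\|\le M$, and let $A$ be a dyadic interval of length $a$. For each large $n$ let $(F_E)_{E\in\mathcal A_n(A)}$ be disjoint sets and put $f_n=\sum|Uh_E|\chi_{F_E}$. Then for every $s>0$,
\[
\limsup_{n\to\infty}\lambda(f_n>s)\le a\min\big((K/s)^{p_X},(K/s)^{q_X}\big).
\]
\end{lemma}

\begin{proof}
Suppose that $\lambda(f_n>s)\to\nu a>0$ along a subsequence, and replace each $F_E$ by its intersection with $\{f_n>s\}$. Then $s\,\varphi(\lambda F_E)\le M\varphi(2^{-n})$, so that $\max_E\lambda(F_E)\to0$.

Let $m$ be a power of $2$. List the intervals of $\mathcal A_n(A)$ in decreasing order of $\lambda(F_E)$ and deal them cyclically into $m$ classes. The intervals in each class have total measure $a/m$, and the corresponding sets $F_E$ have total measure tending to $\nu a/m$. Given an $m$-step function $u$, let $a_E$ be its $j$th value when $E$ is in the $j$th class. By \eqref{kr},
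\[
s\Big\|\sum a_E\chi_{F_E}\Big\|\le\Big\|\Big(\sum|a_EUh_E|^2\Big)^{1/2}\Big\|\le K\|D_au\|.
\]
In the limit, $s\|D_{\nu a}u\|\le K\|D_au\|$. By density,
\[
\|D_\nu f\|\le(K/s)\|f\|\qquad\text{whenever $f$ is supported in }[0,a].
\]

If $\nu\le1$, iteration gives $\|D_{\nu^ja}\|\le(K/s)^j$ for all $j$, whence $\nu^{1/q_X}\le K/s$. If $\nu>1$ and $f$ is supported in $[0,\nu^{-j}]$, then
\[
\|D_{\nu^j}f\|\le a^{-1}\|D_{\nu^j}D_af\|\le a^{-1}(K/s)^j\|f\|,
\]
whence $\nu^{1/p_X}\le K/s$. In both cases $\max(\nu^{1/p_X},\nu^{1/q_X})\le K/s$.
\end{proof}

We come to the main result of the section. Its first step, which replaces a square function by a maximum through random selection, follows the idea of Lemmas 4.1 and 4.3 of \cite{HK}.

\begin{proposition}\label{rigid}
Suppose that $p_X<q_X$ and that no disjoint sequence in $X$ is equivalent to the Haar system. Let $\eta=1/(12K^2)$ and $0<b<1$. Then there exists $0<c<1$, depending only on $X$, $M$ and $b$, with the following property. If $A$ is a dyadic interval whose length $a$ satisfies
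\begin{equation}\label{fut}
\varphi_*(ab)\le\eta\,b^{1/2}\varphi_*(a),
\end{equation}
then $\lambda(w_n(A)>c)\ge ca$ for some $n$.
\end{proposition}

\begin{proof}
All sums are over $\mathcal A_n(A)$. Put $w=w_n(A)$ and $\alpha=\eta b^{1/2}$. Let $z_E$ be the restriction of $|u_E'|$ to the set where $|u_E'|\le\alpha w$, and let $z=(\sum z_E^2)^{1/2}$.

Let $\xi_E$ be independent $\{0,1\}$-valued random variables of mean $b$. At each point, $S=\sum\xi_Ez_E^2$ has mean $bz^2$ and variance at most $bz^2\alpha^2w^2$. Where $z>0$ we have $|S^{1/2}-b^{1/2}z|\le|S-bz^2|/(b^{1/2}z)$. It follows that
\[
b^{1/2}z\le\mathbb ES^{1/2}+\alpha w.
\]
By \eqref{kr}, $\|S^{1/2}\|_{X^*}\le K\varphi_*(\sum\xi_E\lambda(E))$. Since $\varphi_*(t)\le(1+t/(ab))\varphi_*(ab)$, the expectation of this is at most $2K\varphi_*(ab)$. Using \eqref{vw} and \eqref{fut} we obtain $\|z\|_{X^*}\le3K\eta\varphi_*(a)$, and hence
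\[
\int\sum|u_E|z_E\,d\lambda\le\int v_n(A)z\,d\lambda\le3K^2\eta a=\frac a4.
\]

Let $R$ be given by Lemma \ref{esc}. Partition $[0,1]\setminus\Omega_{n,R}$ into sets $F_E$ so that, on $F_E$, the product $|u_Eu_E'|$ is the largest of these products. Put
\[
f_n=\sum|u_E|\chi_{F_E},\qquad f_n'=\sum|u_E'|\chi_{F_E}.
\]
At each point at most $\alpha^{-2}$ intervals satisfy $|u_E'|>\alpha w$. Hence
\begin{equation}\label{ff}
\int f_nf_n'\,d\lambda\ge\frac{\alpha^2a}4
\end{equation}
for infinitely many $n$.

Fix exponents $p_X<\sigma<q_X$ and $q_X'<\tau_1<\sigma'<\tau_2<p_X'$. The functions $f_n$ and $f_n'$ are bounded by $R$. We may therefore integrate the estimate of Lemma \ref{tail}, applied to $g^{-1}$ on $X$ and to $g^*$ on $X^*$, by Fatou's lemma. For all large $n$ this gives
\[
\int f_n^\sigma\,d\lambda\le Ca,\qquad\int(f_n')^{\tau_i}\,d\lambda\le Ca\quad(i=1,2),
\]
where $C$ depends only on $X$ and $M$. In particular $C$ does not depend on $R$.

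Fix such an $n$ for which \eqref{ff} holds. By H\"older's inequality $\int(f_n')^{\sigma'}\ge c_1a$, where $c_1>0$ depends only on $X$, $M$ and $b$. On the other hand, for any $c>0$,
\[
\int(f_n')^{\sigma'}d\lambda\le c^{\sigma'-\tau_1}Ca+(Ca)^{\sigma'/\tau_2}\lambda(f_n'>c)^{1-\sigma'/\tau_2}.
\]
If $c$ is small enough in terms of $c_1$, $C$ and the exponents, this forces $\lambda(f_n'>c)\ge ca$. Since $f_n'\le w$, the proof is complete.
\end{proof}

\section{The main results}

\begin{theorem}\label{main}
Let $X$ be a reflexive r.i.\ space on $[0,1]$ or $[0,\infty)$ such that $X$ or $X^*$ has an asymptotic upper $r$-estimate for some $r>2$. If $X$ has an equivalent convex-transitive norm, then $X[0,1]=L_p[0,1]$ for some $p$.
\end{theorem}

\begin{proof}
By duality we may suppose that $X$ has the estimate. Now apply Lemma \ref{boyd} and Proposition \ref{lp} with $Y=X[0,1]$.
\end{proof}

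\begin{corollary}\label{conv}
Let $X$ be a reflexive r.i.\ space on $I=[0,1]$ or $[0,\infty)$ which is $r$-convex for some $r>2$ or $r$-concave for some $r<2$. Then the following are equivalent:

(a) $X$ has an equivalent convex-transitive norm;

(b) $X$ has an equivalent almost transitive norm;

(c) $X=L_p(I)$ for some $p$.
\end{corollary}

\begin{proof}
We need only show that (a) implies (c). By duality we may suppose that $X$ is $r$-convex with $r>2$. Then $p_X>2$, and Propositions \ref{ex} and \ref{lp} apply with $Y=X$.
\end{proof}

\begin{remark}
The corollary applies, for example, to $L_p\cap L_q$ and $L_p+L_q$ on $[0,\infty)$ when $1<p<q<2$ or $2<p<q<\infty$. For the Lorentz spaces we need the full strength of Theorem \ref{main}, since $p$ and $q$ may lie on opposite sides of $2$.
\end{remark}

\begin{theorem}\label{lorentz}
Suppose $1<p<\infty$ and $1\le q<\infty$. The space $L_{p,q}$, on $[0,1]$ or $[0,\infty)$, has an equivalent convex-transitive norm if and only if $p=q$.
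\end{theorem}

\begin{proof}
Suppose $X=L_{p,q}$ has such a norm. The space $L_{p,1}$ is a nonreflexive separable dual, so $q>1$ by Theorem \ref{rnp}. Thus $X$ is reflexive and $X^*=L_{p',q'}$. If $q\ne2$, Proposition \ref{ex} and Theorem \ref{main} show that $L_{p,q}[0,1]$ is a Lebesgue space, so that $p=q$.

Suppose $q=2$ and $p\ne2$. By duality we may take $p<2$. In view of Propositions \ref{ex} and \ref{nolp} it is enough to find uniformly complemented copies of $\ell_p^n$ in $X$. For $n\ge3$ put
\[
x(t)=t^{-1/p}\chi_{[1/n,1]}(t),\qquad x'(t)=t^{-1/p'}\chi_{[1/n,1]}(t),
\]
so that $\int xx'=\log n$. If $f$ is an $n$-step function with $\|f\|_p=1$, then $\lambda(|x\otimes f|>s)\le\min(1,s^{-p})$, and this measure is zero for $s\ge n^{2/p}$. By \eqref{lor}, $\|x\otimes f\|_X\le C(\log n)^{1/2}\|f\|_p$. In the same way $\|x'\otimes f\|_{X^*}\le C(\log n)^{1/2}\|f\|_{p'}$. Hence the map $f\mapsto(\log n)^{-1/2}x\otimes f$ and the adjoint of the map $f\mapsto(\log n)^{-1/2}x'\otimes f$ give a uniformly bounded factorization of the identity of $\ell_p^n$ through $X$.
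\end{proof}

Finally we consider Orlicz spaces. We use three known facts about a reflexive Orlicz space $X=L_\Phi[0,1]$. First, $X$ is $r$-convex for every $1\le r<p_X$. Second, its Boyd indices can be computed on indicator functions. For these two facts see \cite{LT2}, Proposition 2.b.5 and the remarks following it. Third, if $X\ne L_2$ then no disjoint sequence in $X$ is equivalent to the Haar system. Indeed, a disjoint sequence spans a modular sequence space satisfying the uniform $\Delta_2$-condition, and such a space embeds into a separable Orlicz sequence space (\cite{LT1}, Section 4.d). By a theorem of Lindenstrauss and Tzafriri \cite{LT3}, $X$ embeds into a separable Orlicz sequence space only if $X=L_2$. See also the proof of Theorem 6.8 in \cite{HK}.

\begin{theorem}\label{orlicz}
Let $X=L_\Phi[0,1]$ be a separable Orlicz space whose Boyd indices are not both equal to $2$. Then $X$ has an equivalent convex-transitive norm if and only if $X=L_p[0,1]$ for some $p$.
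\end{theorem}

\begin{proof}
Suppose $X\ne L_1$ has a convex-transitive norm $N$, with $\|x\|\le N(x)\le M\|x\|$. Here $\|\cdot\|$ is the Luxemburg norm, and we take $\Phi$ strictly increasing with $\Phi(1)=1$, so that $\Phi(1/\varphi(a))=1/a$. As $X$ is a separable dual, it is superreflexive by Theorem \ref{rnp}. Passing to the dual if necessary, we may suppose that $q_X>2$. If $p_X>2$ then Corollary \ref{conv} applies. We therefore assume that $p_X\le2<q_X$, and derive a contradiction.

We first select a suitable size of set. Let $\kappa=1/q_X$, fix $\kappa<\theta<\frac12$, and put $d=(\theta-\kappa)/2$. We claim that if $k$ and $l$ are large enough, there are arbitrarily small $a=2^{-j}$ with
\begin{equation}\label{scale}
\varphi(a)\le2^{\theta k}\varphi(2^{-k}a)\qquad\text{and}\qquad\varphi(2^la)\le2^{\theta l}\varphi(a).
\end{equation}
Let $\tau(j)=-\log_2\varphi(2^{-j})$, which is increasing, and $m_k=\inf_{j\ge0}(\tau(j+k)-\tau(j))$. The sequence $(m_k)$ is superadditive and $m_k/k\to\kappa$, so $m_k\le\kappa k$ for all $k$. Suppose $k$ and $l$ are so large that $m_k/k$ and $m_l/l$ exceed $\kappa-d$. For large $L$ choose $j_0$ with $\tau(j_0+L)-\tau(j_0)\le\kappa L+1$. The average of
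\[
\frac{\tau(j+k)-\tau(j)}k+\frac{\tau(j)-\tau(j-l)}l
\]
over $j_0+\sqrt L\le j\le j_0+L-k$ is at most $2\kappa+d$ when $L$ is large. Each of the two quotients exceeds $\kappa-d$. So for some $j\ge\sqrt L$ both are at most $\kappa+2d=\theta$. This proves the claim.

Let $\eta$ be as in Proposition \ref{rigid}. Fix $k$ large enough for the claim and such that $b=2^{-k}$ satisfies $b^{1/2-\theta}\le\eta$. The first inequality of \eqref{scale} then implies \eqref{fut}. Let $c$ be the constant which Proposition \ref{rigid} provides for this $b$.

Now let $l$ be large, and put $\gamma=2^{-l}$ and $t=\gamma^\theta$. Let $\beta=\sup_{x\ne0}N(x)/\|x\|$, choose $y$ with $N(y)=1$ and $\beta\|y\|\le1+\gamma$, and put $y_0=y/\|y\|$. Choose $a$ satisfying \eqref{scale} and so small that $\|y_0\chi_F\|\le\gamma$ whenever $\lambda(F)\le a$. Let $H_0$ be the set of all $h$ such that $|h|\le\chi_F/\varphi(a)$ for some $F$ with $\lambda(F)\le a$. By \eqref{scale} we have $t/\varphi(a)\le1/\varphi(a/\gamma)$. Hence, for $h\in H_0$,
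\[
\int\Phi(|y_0|\vee t|h|)\,d\lambda\le1+a\,\Phi\big(1/\varphi(a/\gamma)\big)=1+\gamma.
\]
Since $|y_0\pm th|\le|y_0|\vee t|h|+|y_0|\chi_F$, it follows that $\|y_0\pm th\|\le1+2\gamma$. Therefore
\[
N(y\pm t\|y\|h)\le(1+\gamma)(1+2\gamma)\le1+5\gamma\qquad(h\in H_0).
\]

Fix $1<\sigma<p_0<p_X$, independently of $l$. Let $A=[0,a]$ and define $T:X\to L_\sigma$ by $Tf=f\chi_A$. The decreasing rearrangement of $f$ at a point $s\le a$ is at most $\|f\|/\varphi(s)\le C(a/s)^{1/p_0}\|f\|/\varphi(a)$. Hence $\|T\|\le C'a^{1/\sigma}/\varphi(a)$, with $C'$ independent of $a$. As $\|y\|\ge1/M$, Lemma \ref{flat} gives an isometry $g$ of $N$ such that
\[
\|Tgh\|_\sigma\le C''\gamma^{1/2-\theta}\,\frac{a^{1/\sigma}}{\varphi(a)}\qquad(h\in H_0),
\]
where $C''$ is independent of $l$ and $a$.

We use the notation of Section 5 for this $g$. For any choice of signs, the function $\sum_{E\in\mathcal A_n(A)}\epsilon_Eh_E$ has modulus $\chi_A$. Since $H_0$ is solid, H\"older's inequality gives
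\[
\int_F\Big|\sum_{E\in\mathcal A_n(A)}\epsilon_Eu_E'\Big|\,d\lambda\le C''\gamma^{1/2-\theta}a
\]
whenever $\lambda(F)\le a$. By \eqref{kh}, $\int_Fw_n(A)\le2C''\gamma^{1/2-\theta}a$ for all such $F$ and all $n$. However, by Proposition \ref{rigid} there exist $n$ and a set $F$ of measure $ca$ on which $w_n(A)>c$. Thus $c^2\le2C''\gamma^{1/2-\theta}$. Neither $c$ nor $C''$ depends on $l$, and so this is false for large $l$.
\end{proof}

\begin{remarks}
The main results hold also for complex spaces. A convex-transitive norm on the complexification of $X$ is convex-transitive on the underlying real space, which is isomorphic to $X\oplus X$ and hence to $X$.

In terms of Mazur's problem, the results say that no space covered by Corollary \ref{conv} or by Theorems \ref{lorentz} and \ref{orlicz} can be renormed to give a counterexample, unless it is $L_p$. We do not know whether the restriction on the indices in Theorem \ref{orlicz} can be removed.
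\end{remarks}

\end{document}
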